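# Shifted chiral differential operators at rational levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu made $\bigoplus_\lambda V_{\lambda,k}\otimes V_{\lambda^*,k'}$ a vertex algebra for irrational levels with $\frac1{k+h^\vee}+\frac1{k'+h^\vee}=0$. We replace $0$ by any integer multiple of the lacing number and construct simple vertex superalgebras with the same character at rational levels, for every simple Lie algebra. For each nonnegative shift we determine exactly the noncritical levels at which such an algebra exists. We also describe its bimodule structure. The main tool is a determination of the quantum group modules defined by Stokes matrices of the dynamical KZ equation at all rational values of the parameter.

## 1. Introduction

Let $\mathfrak g$ be a simple complex Lie algebra with root lattice $Q$, weight lattice $P$, dual Coxeter number $h^\vee$ and lacing number $r^\vee$. Normalize the form on $\mathfrak h^*$ so that short roots have square length $2$. Put
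$$d_i=(\alpha_i,\alpha_i)/2,\qquad c_\nu=(\nu,\nu+2\rho)/2.$$
Let $\Omega\in\mathfrak g\otimes\mathfrak g$ be the corresponding Casimir tensor and $\Omega^0\in\mathfrak h\otimes\mathfrak h$ its Cartan part.

Levels have their usual normalization. Write $V_{\lambda,k}$ for the Weyl module induced from the simple $\mathfrak g$-module $V_\lambda$, write $V^c_{\lambda,k}$ for its contragredient, and put $V^k=V_{0,k}$. We consider noncritical levels $k,k'$ such that
$$t+t'=N\in\mathbb Z,\qquad t=\frac1{r^\vee(k+h^\vee)},\quad t'=\frac1{r^\vee(k'+h^\vee)}.$$
Fix a lattice $Q\subset\Gamma\subset P$ with $N(\Gamma,\Gamma)\subset\mathbb Z$. The choice $\Gamma=Q$ is always allowed. Let $\Gamma^+$ be the set of dominant weights in $\Gamma$, and set
$$\mathbb V=\bigoplus_{\lambda\in\Gamma^+}V_{\lambda,k}\otimes V_{\lambda^*,k'}.$$
The summand indexed by $\lambda$ is given the parity $p(\lambda)=N(\lambda,\lambda)\bmod 2$.

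### Previous results

**Shift $N=0$.** Zhu [Z1] proved that for irrational $k$ the space $\mathbb V$ is a vertex operator algebra, isomorphic to the algebra of chiral differential operators of [AG, GMS]. The case of $\mathfrak{sl}_2$ is due to Frenkel and Styrkas [FS]. Chiral differential operators exist at every level. At rational levels Zhu [Z2] replaced the direct sum by two filtrations, as conjectured in [Z1].

**Shift $N\ne0$, irrational levels.** Creutzig and Gaiotto [CG, Conjecture 1.1] conjectured that $\mathbb V$ is a simple vertex superalgebra. These algebras are called *shifted chiral differential operators*, or quantum geometric Langlands kernels. Creutzig, Kanade and McRae [CKM] treated sufficiently divisible $N$. Moriwaki [Mo] treated even $N$ in all types, and all $N$ in types $A,B,C$ and the non-spin part of type $D$. Creutzig, Dhillon and Nakatsuka [CDN] recently proved the underlying braided equivalence in types $ADE$.

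**Shift $N\neq0$, rational levels.** There are explicit low-rank families [CG, CGL], but I know of no general construction. Simon [Si, §8.3] raises the question of what these algebras should be at rational levels.

### The main theorem

Call $A$ a **regular extension** of $V^k\otimes V^{k'}$ if:

- $A$ is a vertex superalgebra containing $V^k\otimes V^{k'}$, and the sum of the two Sugawara vectors is a conformal vector of $A$;
- $A$ is the direct sum of the joint generalized eigenspaces of the Sugawara operators $L_0^{(1)},L_0^{(2)}$, and each is isomorphic as a $\mathfrak g\oplus\mathfrak g$-module to the corresponding eigenspace of $\mathbb V$.

**Theorem A.** *Let $\mathfrak g,N,\Gamma$ be as above. Suppose that, after possibly exchanging $k$ and $k'$, one of the following holds:*

*(a) $t\notin\mathbb Q$;*

*(b) $t\in\mathbb Q$ and $t>0>t'$;*

*(c) $t$ and $t'$ are positive integers.*

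*Then $V^k\otimes V^{k'}$ has a simple regular extension $A$. It is the special fibre of a flat family whose generic fibre is $\mathbb V$.*

*In cases (a) and (c), $A\cong\mathbb V$ as a $\hat{\mathfrak g}\oplus\hat{\mathfrak g}$-module. In case (b), this module has an increasing and a decreasing filtration, both indexed by the values $c$ of $c_\lambda$ and finite on each joint generalized eigenspace. Their successive quotients are, respectively,*
$$\bigoplus_{c_\lambda=c}V_{\lambda,k}\otimes V^c_{\lambda,k'}\qquad\text{and}\qquad\bigoplus_{c_\lambda=c}V^c_{\lambda,k}\otimes V_{\lambda,k'}.$$

*If $t,t'$ are positive rational numbers that are not integers, there is no simple regular extension. Hence for $N\ge0$ a simple regular extension exists if and only if $t$ is not a nonintegral rational number in the interval $(0,N)$.*

For $N=0$ this recovers Theorem 1 of [Z1] and the filtrations of [Z2]. **What is new** is the existence, simplicity and bimodule structure at rational levels for arbitrary $N\neq0$ and $\mathfrak g$, together with the sharp range of levels. Case (a) also includes odd $N$ for $F_4$ and $G_2$, which the results above do not cover. The case where $t,t'$ are both negative rational numbers, which requires $N<0$, is not treated.

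At rational levels the individual intertwining operators have poles, so Zhu's construction cannot simply be specialized. We show instead that the correlation functions of suitably normalized primary fields remain regular and *invertible* (Theorem C). These functions are gauge transformations between KZ connections whose parameters differ by $N$. For generic parameter, such shift operators are studied by Etingof and Varchenko [EV]. Their invertibility forces the subalgebra generated by the currents and primary fields to be self-dual.

Theorem C rests on Theorem B, an analogue for Stokes matrices of the correspondence between affine and quantum Weyl modules in [KL]. We do not use the Kazhdan–Lusztig equivalence at rational level, and no small levels need to be excluded.

## 2. Stokes matrices and the quantum group

The construction in this section is due to Toledano Laredo [TL] and Toledano Laredo–Xu [TX] for a formal parameter. See also [Xu] for $\mathfrak{gl}_n$. We need control for all complex parameters, so we include the arguments.

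Let $u\in\mathbb C$, and write $q^a=e^{\pi\mathrm iua}$ and $q_i=q^{d_i}$. Fix $\mu_0\in\mathfrak h$ such that the numbers $\alpha_i(\mu_0)$ are positive and linearly independent over $\mathbb Q$. Put $\mu=\mathrm i\mu_0$. The dynamical KZ system on $W_1\otimes\dots\otimes W_m$ is the flat system
$$\partial_a\Psi=\Big(\mu^{(a)}+u\sum_{b\ne a}\frac{\Omega_{ab}}{z_{ab}}\Big)\Psi,\qquad z_{ab}=z_a-z_b.\tag{1}$$
Omitting $\mu$ gives the KZ system. Both preserve total weight, and we work on one total weight space at a time.

We use the following standard fact on irregular singularities [Ba, Sib]. Consider $X'=(A_0+A(z))X$, where $A_0$ is diagonalizable with imaginary eigenvalue differences and $A(z)=A_1/z+\cdots$ is holomorphic at infinity. Assume that the block diagonal part $A_1^0$ of $A_1$ is scalar on each eigenspace of $A_0$. Then there is a unique *canonical solution*
$$X=\hat X(z)e^{zA_0}z^{A_1^0}$$
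with $\hat X\to1$ at infinity in closed subsectors of $|\arg z|<\pi$. If $A(z)$ depends holomorphically on parameters, so does $X$, and the convergence is locally uniform in them.

### 2.1. Two points

Let $W_1,W_2$ be weight modules with finite-dimensional weight spaces, one of them finite-dimensional. The equation
$$Y'=(\mu^{(1)}+u\Omega/z)Y$$
has a canonical solution $Y=\hat YD$, where $D=e^{z\mu^{(1)}}z^{u\Omega^0}$. It is entire in $u$.

For small $u$ there is also a Frobenius solution $H(z)z^{u\Omega}$ with $H(0)=1$. If both modules are finite-dimensional, it is meromorphic in $u\in\mathbb C$ and regular off $\mathbb Q$. Define $J,\mathcal R,\Theta$ by
$$Y=H(z)z^{u\Omega}J,\qquad \mathcal R=J_{21}^{-1}q^{\Omega}J=q^{\Omega^0}\Theta .$$

The Taylor series of $J$ at $u=0$ is a weight-zero element of $1+uU(\mathfrak g)^{\otimes2}[[u]]$, independent of the modules. Indeed, for $n\geq1$ the Taylor coefficient $\hat Y_n$ is the unique solution of
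$$\hat Y_n'=[\mu^{(1)},\hat Y_n]+(\Omega\hat Y_{n-1}-\hat Y_{n-1}\Omega^0)/z$$
that tends to zero at $+\infty$. Variation of constants places it in a fixed finite-dimensional subspace of $U(\mathfrak g)^{\otimes 2}$. The same reasoning, integrating from $0$, applies to $e^{-z\mu^{(1)}}H$.

The function $e^{z(\mu^{(1)}+\mu^{(2)})}Y_{21}(e^{-\pi\mathrm i}z)$ solves the same equation as $Y$. Comparison at $0$ shows that it equals $Y\mathcal R^{-1}$. Therefore
$$\hat Y(z)=\hat Y_{21}(-z)\,D(z)\Theta D(z)^{-1}\qquad(\operatorname{Im}z>0).\tag{2}$$
In particular, **$\Theta$ is entire in $u$**. Letting $z\to\mathrm i\infty$ shows that $\Theta$ is *triangular*: each component of $\Theta-1$ changes the first weight by some $\beta$ with $\beta(\mu_0)>0$.

### 2.2. Several points

Let all $W_a$ be finite-dimensional and let $u\notin\mathbb Q$. Work in the real chamber $z_1>\dots>z_m$. In this subsection primes refer to the factors $2,\dots,m$. Put $\Omega_{\rm tot}=\sum_{a<b}\Omega_{ab}$, a diagonalizable operator with rational eigenvalues.

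Let $Z=Z_u$ be the usual fundamental KZ solution normalized in the region $z_1\gg\dots\gg z_m$. Recursively,
$$Z=\hat Z(z'/z_1)\,z_1^{u\Omega_{1,2\dots m}}Z'(z'),$$
where $\hat Z$ is holomorphic near $0$ and $\hat Z(0)=1$. It commutes with $\mathfrak g$.

Define an entire function $H=\sum_nH_n(z)$, with $H_n$ homogeneous of degree $n$, by
$$H_0=1,\qquad(n-u\operatorname{ad}\Omega_{\rm tot})H_n=\Big(\sum_az_a\mu^{(a)}\Big)H_{n-1}.$$
Then $HZ$ is a fundamental solution of (1). To see this, gauge (1) by $H^{-1}$. The new connection form has constant contraction $u\Omega_{\rm tot}$ with the Euler field. By flatness its component of degree $n$ is killed by $n-u\operatorname{ad}\Omega_{\rm tot}$. So only the degree-zero component survives, and this is the KZ form.

Put $J^{(m)}=J_{1,2\dots m}J_{2,3\dots m}\cdots J_{m-1,m}$.

**Proposition 2.1.**

1. *$\Psi=HZJ^{(m)}$ extends to an entire, everywhere invertible function of $u$.*
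2. *For $m=3$, let $Z^{l}$ be the KZ solution normalized in the region $z_{12}\ll z_{13}$. Then $ZJ_{1,23}J_{23}=Z^{l}J_{12,3}J_{12}$.*

*Proof.* (1) Let $X$ be the canonical solution of the $z_1$-equation in (1). It is entire in $u$, and for large $z_1$ it is holomorphic in $z'$.

Let $A_b$, for $b\ge2$, be the other coefficients of (1). By flatness, $X^{-1}(A_bX-\partial_bX)$ is independent of $z_1$. Its conjugate by $e^{z_1\mu^{(1)}}z_1^{u\Omega^0_{1,2\dots m}}$ tends to $A_b'$ as $z_1\to\pm\mathrm i\infty$. Its off-diagonal blocks therefore vanish, and it equals $A'_b$. Thus $XH'Z'$ solves (1), and $XH'Z'=HZ\kappa$ for a constant matrix $\kappa$.

The function
$$Z'\kappa Z'^{-1}=z_1^{-u\Omega_{1,2\dots m}}\hat Z^{-1}H^{-1}XH'$$
is holomorphic near $z'=0$, with value $J_{1,2\dots m}$ there. Its component of degree $n$ in $z'$ is killed by $n-u\operatorname{ad}\Omega'_{\rm tot}$, so the function is constant. Since $J_{1,2\dots m}$ commutes with $Z'$, we get $\kappa=J_{1,2\dots m}$. Hence $\Psi=X\Psi'$, and (1) follows by induction.

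(2) By analytic continuation it suffices to take $u$ imaginary. Choose Hermitian forms for which the weight spaces are orthogonal. Then $D_1=e^{z_1\mu^{(1)}}\prod_bz_{1b}^{u\Omega^0_{1b}}$ is unitary on the chamber.

Choose $\Xi\in\mathfrak g\otimes\mathfrak g$ with $[\mu^{(1)},\Xi]=-u(\Omega-\Omega^0)$. The substitution $X=(1+\sum_b\Xi_{1b}/z_{1b})\tilde X$ changes the coefficient of the $z_1$-equation to $(\partial_1D_1)D_1^{-1}+O(z_{12}^{-2})$, uniformly in the chamber. Integrating from infinity gives $X=(1+O(z_{12}^{-1}))D_1$ uniformly. Consequently
$$\Psi=(1+o(1))\,e^{\sum z_a\mu^{(a)}}\prod_{a<b}z_{ab}^{u\Omega^0_{ab}}\qquad\text{as }z_{12},z_{23}\to\infty.$$
The mirror argument, which sends $z_3\to-\infty$ first, gives the same asymptotics for $HZ^lJ_{12,3}J_{12}$. The displayed leading factor is unitary, so the two solutions coincide. ∎

### 2.3. The quantum group

We use the Drinfeld–Jimbo algebra $U_q(\mathfrak g)$, with $K_i=q^{(\alpha_i,\nu)}$ on weight $\nu$ and
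$$\Delta_qE_i=E_i\otimes K_i+1\otimes E_i,\qquad\Delta_qF_i=F_i\otimes1+K_i^{-1}\otimes F_i.$$
Its universal $R$-matrix is $q^{\Omega^0}\sum_{\beta\in Q_+}\Theta_\beta$, where $\Theta_\beta\in U^+_\beta\otimes U^-_{-\beta}$ is defined over $\mathbb Q(q)$ and
$$\Theta_{n\alpha_i}=q_i^{n(n-1)/2}\frac{(q_i-q_i^{-1})^n}{[n]_i!}E_i^n\otimes F_i^n.\tag{3}$$

Drinfeld's theorem [Dr; Ka, Ch. XIX] provides an algebra isomorphism $U_q(\mathfrak g)\cong U(\mathfrak g)[[u]]$, equal to the identity modulo $u$ and on $\mathfrak h$. It also provides a twist $\mathcal F\equiv1\pmod u$ satisfying the equation of Proposition 2.1(2), such that $\Delta_q=\mathcal F^{-1}\Delta\mathcal F$ and $\mathcal F_{21}^{-1}q^\Omega\mathcal F$ is the universal $R$-matrix.

**Lemma 2.2.** *One can take $\mathcal F=J$.*

*Proof.* Both twists have weight zero. Suppose $J\equiv\mathcal F+u^nf\pmod{u^{n+1}}$. The twist equation says that $f$ is a $2$-cocycle of the coalgebra $U(\mathfrak g)$, whose second cohomology is $\Lambda^2\mathfrak g$. Thus
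$$f=\Delta y-y\otimes1-1\otimes y+a,$$
with $y\in U(\mathfrak g)$ and $a\in\Lambda^2\mathfrak g$ of weight zero.

Put $g=1+u^ny$. Replace $\mathcal F$ by $\Delta(g)\mathcal F(g\otimes g)^{-1}$ and conjugate the isomorphism by $g$. The two $R$-matrices now differ by $2u^na$ modulo $u^{n+1}$. Both have the form $q^{\Omega^0}$ times a triangular element. So every first-factor weight $\beta$ occurring in $a$ has $\beta(\mu_0)>0$. As $a$ is antisymmetric of weight zero, $a=0$. Induct and pass to the $u$-adic limit. ∎

Let $e_i,f_i$ be Chevalley generators of $\mathfrak g$, and let $v_i$ be a highest vector of the fundamental module $V_{\omega_i}$. Rescale $E_i$ and $F_i$ by inverse factors so that
$$F_iv_i=f_iv_i,\qquad E_if_iv_i=v_i.\tag{4}$$
Let $W$ be a weight module with finite-dimensional weight spaces. By (3) and (4), the operators
$$\bar E_i=(q_i-q_i^{-1})E_i,\qquad\bar F_i=(q_i-q_i^{-1})F_i$$
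on $W$ are blocks of $\Theta$ on $W\otimes V_{\omega_i}$ and $V_{\omega_i}\otimes W$. They are therefore entire in $u$.

Thus $E_i(u),F_i(u)$ are meromorphic operators on every such $W$, natural in $W$. The quantum group relations, the identity $J^{-1}\Delta J=\Delta_q$ on finite-dimensional modules, and the formula $\Theta=\sum\Theta_\beta$ all hold as identities of meromorphic functions. Over the field of meromorphic functions, $V_\lambda$ is the simple quantum group module of highest weight $\lambda$, since it has the correct character.

Let $\tau$ denote transposition for the classical contravariant forms, so that $e_i^\tau=f_i$. Uniqueness of canonical solutions gives $\hat Y_{21}(z;-u)=(\hat Y(z;u)^\tau)^{-1}$. By (2), $\Theta_{21}(-u)=(\Theta(u)^\tau)^{-1}$. Taking the component of degree $\alpha_i$ and using (4), we obtain
$$E_i(-u)=F_i(u)^\tau,\qquad F_i(-u)=E_i(u)^\tau.\tag{5}$$

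## 3. The Stokes modules at roots of unity

Fix $u_0\neq0$. Let $\mathcal O$ be the ring of holomorphic germs at $u_0$, let $\mathbb K$ be its fraction field, and put $\varpi=u-u_0$. Let $U^+_{\mathcal O}$ and $U^-_{\mathcal O}$ be the $\mathcal O$-algebras generated by the divided powers $E_i^{(n)}$ and $F_i^{(n)}$.

Fix a highest vector $v_\lambda\in V_\lambda$. The Weyl and dual Weyl lattices in $V_\lambda\otimes\mathbb K$ are
$$\Lambda_\lambda^{\min}=U^-_{\mathcal O}v_\lambda,\qquad\Lambda_\lambda^{\max}=\{v:\text{the $v_\lambda$-coefficient of $bv$ lies in $\mathcal O$ for all }b\in U^+_{\mathcal O}\}.$$
Both are stable under $U^\pm_{\mathcal O}$.

**Theorem B.** *The lattice $V_\lambda\otimes\mathcal O$ equals $\Lambda^{\max}_\lambda$ if $u_0\notin\mathbb Q_{>0}$, and equals $\Lambda^{\min}_\lambda$ if $u_0\notin\mathbb Q_{<0}$.*

Choose $x\in\mathfrak h^*$ such that $u_0(x,\gamma)\notin\mathbb Q+u_0\mathbb Q$ for every nonzero $\gamma\in Q$. Let $M_x$ be the Verma module of $\mathfrak g$ with highest vector $v_x$ of weight $x$.

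**Lemma 3.1.** *Suppose $0\ne w\in V_\lambda[\nu]\otimes M_x[x-\beta]$ is fixed by both $\Theta(u_0)$ and $\Theta_{21}(u_0)$. Then*
$$u_0\big(c_\lambda-c_\nu-(\nu,\beta)\big)\in\mathbb Z_{\ge0}.$$

*Proof.* By (2) and its flip, $\hat Y(z)w=\hat Y_{21}(-z)w$ on both the upper and the lower half-plane. These functions glue to a holomorphic function on $\mathbb C^\times$ with limit $w$ at infinity. Since $0$ is a regular singular point, this function is a polynomial in $z^{-1}$, say of degree $j\ge0$.

The leading coefficient of $Yw$ at $0$ is then an eigenvector of $u_0\Omega$ with eigenvalue $u_0(\nu,x-\beta)-j$. The module $V_\lambda\otimes M_x$ is filtered by Verma modules $M_{x+\nu'}$, where $\nu'$ runs over the weights of $V_\lambda$. So the eigenvalues of $\Omega$ are the numbers $(x,\nu')+c_{\nu'}-c_\lambda$. The choice of $x$ forces $\nu'=\nu$, and the displayed number equals $j$. ∎

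The same proof applies with the factors exchanged. It also applies to Verma modules for any other Borel subalgebra containing $\mathfrak h$, with $\rho$ and highest weights taken relative to that Borel.

*Proof of Theorem B.* By (5), the lattice $\Lambda^{\min}_\lambda$ at $u_0$ is dual to $\Lambda_\lambda^{\max}$ at $-u_0$. So it suffices to prove the first assertion. Assume $u_0\notin\mathbb Q_{\geq0}$.

**Step 1: the divided powers preserve $V_\lambda\otimes\mathcal O$.** Write $\bar F_if_i^nv_x=\varphi_nf_i^{n+1}v_x$, with $\varphi_n$ entire. For $w=f_iv_i\otimes f_i^nv_x$ we have
$$\Theta_{21}w=w,\qquad\Theta w=w+\varphi_n\,v_i\otimes f_i^{n+1}v_x.$$
If $\varphi_n(u_0)=0$, Lemma 3.1 gives $u_0d_i(n+1)\in\mathbb Z_{\ge0}$, which is false. So each $\varphi_n$ is a unit of $\mathcal O$. By (3), for $v\in V_\lambda$,
$$\Theta_{n\alpha_i}(v\otimes v_x)=(\text{unit})\,E_i^{(n)}v\otimes f_i^nv_x.$$
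Since $\Theta$ is entire, $E_i^{(n)}v$ is regular at $u_0$.

For $F_i^{(n)}$, use the Verma module for the reflected Borel $s_i(\mathfrak b)$, with generator $\tilde v_x$. For $w=e_i^n\tilde v_x\otimes v_i$ we have
$$\Theta_{21}w=w,\qquad\Theta w=w+\bar E_ie_i^n\tilde v_x\otimes f_iv_i.$$
The number in Lemma 3.1 is again $u_0d_i(n+1)$. Hence $\bar E_i^n\tilde v_x$ is a unit multiple of $e_i^n\tilde v_x$. Applying $\Theta_{n\alpha_i}$ to $\tilde v_x\otimes v$ shows that $F_i^{(n)}v$ is regular. Thus
$$\Lambda^{\min}_\lambda\subset V_\lambda\otimes\mathcal O\subset\Lambda_\lambda^{\max}.$$

**Step 2: integrality of $\Theta$ against $v_x$.** Write $\Theta_\beta=\sum_bb\otimes b^*$, where $b$ runs over an $\mathcal O$-basis of $U^+_{\mathcal O,\beta}$. We claim that every $b^*v_x$ is regular at $u_0$.

For a dominant weight $\sigma$, pair $U^+_{\mathcal O,\beta}$ with $U^-_{\mathcal O,-\beta}$ by taking the coefficient of $v_\sigma$ in $bb'v_\sigma$. By the quantum Shapovalov formula [DK, Proposition 1.9], written in Lusztig's divided-power PBW bases, the determinant of this pairing is a unit times
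$$\prod_{\alpha>0}\prod_{j\ge1}\left(\frac{[\langle\sigma+\rho,\alpha^\vee\rangle-j]_\alpha}{[j]_\alpha}\right)^{\operatorname{Par}(\beta-j\alpha)}.$$
Here $\operatorname{Par}$ is Kostant's partition function, and $[j]_\alpha$ is the quantum integer in $q^{(\alpha,\alpha)/2}$.

Take $\sigma+\rho=n\rho$ with $n>\operatorname{ht}\beta$, and with $nu_0\in\mathbb Z$ if $u_0$ is rational. Each ratio is a quotient of two sines that either both have a simple zero at $u_0$ or are both nonzero there. So the pairing is perfect over $\mathcal O$.

By Step 1 there are therefore vectors $y_b\in V_\sigma\otimes\mathcal O$ of weight $\sigma-\beta$ with $b_1y_b=\delta_{b_1b}v_\sigma$ for all basis elements $b_1$. Then $v_\sigma\otimes b^*v_x=\Theta_\beta(y_b\otimes v_x)$ is regular, as claimed.

**Step 3.** Suppose $V_\lambda\otimes\mathcal O\ne\Lambda_\lambda^{\max}$. Then the map $V_\lambda\to\Lambda^{\max}_\lambda/\varpi\Lambda_\lambda^{\max}$ has a nonzero kernel. Take $v\ne0$ of maximal weight $\nu$ in this kernel. Then $\nu\ne\lambda$, and $v$ is killed modulo $\varpi$ by $U^+_{\mathcal O,\beta}$ for all $\beta\neq0$.

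By Step 2, $\Theta(u_0)$ fixes $v\otimes v_x$. So does $\Theta_{21}(u_0)$, because $v_x$ is a highest vector. Lemma 3.1 gives $u_0(c_\lambda-c_\nu)\in\mathbb Z_{\ge0}$. Since $c_\lambda-c_\nu$ is a positive rational number, this is a contradiction. ∎

## 4. Invertible shift operators

From now on, $\mathfrak g$-modules are finite-dimensional with weights in $\Gamma$, and $u'=u+N$. The parity $p$ is additive on $\Gamma$ and vanishes on $Q$.

The form $N(\nu,\eta)+p(\nu)p(\eta)$ is alternating modulo $2$. So there is a bimultiplicative map $\varepsilon:\Gamma\times\Gamma\to\{\pm1\}$ with
$$\varepsilon(\nu,\eta)\varepsilon(\eta,\nu)=(-1)^{N(\nu,\eta)+p(\nu)p(\eta)}.\tag{6}$$
For $N=0$ take $\varepsilon=1$.

We use a sign twist in the spirit of [Lu, §33.2] and [Mo]. On vectors of weight $\nu$, put
$$E_i^\#=\varepsilon(\nu,\alpha_i)E_i(u),\qquad F_i^\#=(-1)^{Nd_i}\varepsilon(\alpha_i,\nu-\alpha_i)F_i(u).$$
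These operators satisfy the quantum group relations at parameter $u'$. Indeed, both terms of $[E_i^\#,F_j^\#]$ acquire the same sign. For $i=j$ this sign is $(-1)^{Nd_i+N(\alpha_i,\nu)}$, which is exactly the change in $(K_i-K_i^{-1})/(q_i-q_i^{-1})$. In the Serre relation, the $n$th binomial coefficient changes by $(-1)^{Nn(\alpha_i,\alpha_j)}$. By (6), so does the $n$th monomial, up to an overall sign.

Equation (6) also shows that multiplication by $\varepsilon(\nu_1,\nu_2)$ on vectors of weights $(\nu_1,\nu_2)$ is an isomorphism
$$(W_1\otimes_uW_2)^\#\longrightarrow W_1^\#\otimes_{u'}W_2^\#,\tag{7}$$
where $\otimes_u$ denotes the tensor product defined by $\Delta_q$ at parameter $u$. For example, the term $E_i\otimes K_i$ acquires the sign
$$\varepsilon(\alpha_i,\nu_2)\,\varepsilon(\nu_1,\alpha_i)\,(-1)^{N(\alpha_i,\nu_2)}=\varepsilon(\nu_1+\nu_2,\alpha_i).$$
The other three coproduct terms are checked in the same way.

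There is a unique meromorphic weight-preserving automorphism $S_\lambda(u)$ of $V_\lambda$ that fixes $v_\lambda$ and conjugates $E_i^\#,F_i^\#$ to $E_i(u'),F_i(u')$. For any module $W$, let $S_W$ act by $S_\lambda$ on each copy of $V_\lambda$. Divided powers change only by signs under $\#$. So $S_\lambda$ maps the Weyl lattice onto the Weyl lattice, and the dual Weyl lattice onto the dual Weyl lattice.

Call $u_0$ **good** if one of the following holds:

- $u_0$ is irrational;
- $u_0$ is rational and $u_0(u_0+N)>0$;
- $u_0$ and $u_0+N$ are nonzero integers.

At $q=\pm1$ the Weyl modules are simple [Lu, §33.2], so $\Lambda^{\min}_\lambda=\Lambda_\lambda^{\max}$ at integer points. Theorem B therefore gives
$$S_W\in GL(W\otimes\mathcal O)\quad\text{at every good point}.\tag{8}$$

For $W=W_1\otimes\dots\otimes W_m$, let $\varepsilon_{ab}$ act by $\varepsilon(\nu_a,\nu_b)$, and define
$$\Sigma=(S_{W_1}\otimes\dots\otimes S_{W_m})\prod_{a<b}\varepsilon_{ab},\qquad C_{W_1,\dots,W_m}=J^{(m)}(u')\,\Sigma\,J^{(m)}(u)^{-1}S_W^{-1}.$$
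By (7), $C$ commutes with the quantum group action on $W$ at parameter $u'$. The $V_\lambda$ are pairwise nonisomorphic and absolutely simple for this action, so $C$ commutes with $\mathfrak g$. It is natural in each $W_a$, and the definition gives
$$C_{W_1,\dots,W_m}=C_{W_1,W_2\otimes\dots\otimes W_m}\,(1\otimes C_{W_2,\dots,W_m}).\tag{9}$$
Finally, set
$$G(z)=Z_{u'}(z)\,C_{W_1,\dots,W_m}\,Z_u(z)^{-1}.$$

**Theorem C.** *Let $W_a=V_{\lambda_a}$ with $\lambda_a\in\Gamma^+$.*

1. *$G$ is a polynomial in the $z_a$ and $z_{ab}^{-1}$, with coefficients meromorphic in $u$. Its pole order along $z_a=z_b$ is bounded in terms of $N,\lambda_a,\lambda_b$. Exchanging two adjacent factors together with their variables multiplies $G$ by $(-1)^{p(\lambda_a)p(\lambda_{a+1})}$.*
2. *At every good $u_0$, the function $G$ is regular in $u$ and its specialization is invertible. In particular, the KZ connections on $W$ at $u_0$ and $u_0+N$ are algebraically isomorphic.*

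*Proof.* Since $S_W$ commutes with $\mathfrak g$-linear maps,
$$G\,S_W=\big(Z_{u'}J^{(m)}(u')\big)\,\Sigma\,\big(Z_uJ^{(m)}(u)\big)^{-1}.\tag{10}$$

(1) Take $u\notin\mathbb Q$. By Proposition 2.1(2), the half-turn monodromies of $Z_uJ^{(m)}(u)$ are the operators $\check{\mathcal R}=\mathrm{flip}\circ\mathcal R$ on adjacent factors. This is the usual deduction of the Drinfeld–Kohno theorem from the twist equation [Ka, Ch. XIX].

On $V_\lambda\otimes V_\eta$ we have
$$\Sigma\,\check{\mathcal R}(u)=(-1)^{p(\lambda)p(\eta)}\check{\mathcal R}(u')\,\Sigma.$$
Indeed, both sides are module maps by (7). By (6) they agree on the tensor product of a highest and a lowest vector, which is cyclic and is fixed by $\Theta$. The identity extends to adjacent factors among $m$, because the remaining signs depend only on the sum of the two weights. So (10) shows that $G$ is single-valued and has the stated symmetry.

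The function $G$ satisfies the regular singular system
$$\partial_aG=\sum_{b\ne a}\frac{u'\Omega_{ab}G-uG\Omega_{ab}}{z_{ab}}.$$
Its order along $z_a=z_b$ is an integer of the form $u'e-ue'$, where $e,e'$ are eigenvalues of $\Omega_{ab}$. Irrationality of $u$ forces $e=e'$, so the order is $Ne$. Moreover $G(sz)=s^{N\Omega_{\rm tot}}G(z)$. Hence $G$ lies in a finite-dimensional space of rational functions that does not depend on $u$. Its coefficients are meromorphic in $u$ by interpolation.

(2) By interpolation it suffices to fix $z$ in the chamber and prove that $G(z)\in GL(W\otimes\mathcal O)$. Invertibility at other points then follows from the differential equation.

Put $M=\sum z_a\mu^{(a)}$. The function $H(sz)s^{u\Omega_{\rm tot}}$ is the Frobenius solution of $s\partial_sy=(u\Omega_{\rm tot}+sM)y$. We put this equation in Poincaré–Dulac normal form near $u_0$. Starting with $\Pi_0=1$, solve
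$$(n-u\operatorname{ad}\Omega_{\rm tot})\Pi_n+T_n=M\Pi_{n-1}-\sum_{0<j<n}\Pi_{n-j}T_j,$$
with $T_n$ in the kernel and $\Pi_n$ in the image of $n-u_0\operatorname{ad}\Omega_{\rm tot}$.

Only finitely many $T_n$ are nonzero, and $(n-u\operatorname{ad}\Omega_{\rm tot})^{-1}=O(1/n)$ for large $n$. So $\Pi(s)=\sum\Pi_ns^n$ is entire in $s$ and holomorphic near $u_0$. It transforms the equation into
$$s\partial_sy=\Big(u\Omega_{\rm tot}+\sum_nT_ns^n\Big)y,$$
and it is invertible by the Wronskian formula. The $n$th Frobenius coefficient of the new equation again lies in $\ker(n-u_0\operatorname{ad}\Omega_{\rm tot})$. Therefore
$$H(z)=\Pi(1)\Upsilon,\qquad\Pi(1)\in GL(W\otimes\mathcal O),\quad\Upsilon\in GL(W\otimes\mathbb K).$$
Here $\Upsilon-1$ strictly raises the eigenvalue of $\Omega_{\rm tot}$ if $u_0\in\mathbb Q_{>0}$, strictly lowers it if $u_0\in\mathbb Q_{<0}$, and is zero otherwise.

By Proposition 2.1(1),
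$$\Lambda:=Z_uJ^{(m)}(u)(W\otimes\mathcal O)=\Upsilon^{-1}(W\otimes\mathcal O).$$
Filter $W\otimes\mathbb K$ by eigenvalues of $\Omega_{\rm tot}$, in the direction preserved by $\Upsilon$. The associated graded lattice of $\Lambda$ is then $W\otimes\mathcal O$.

Define $\Lambda'$ in the same way at $u'$. By (8) and (10), $GS_W$ maps $\Lambda$ onto $\Lambda'$, and it commutes with $\Omega_{\rm tot}$. In the first two good cases, the same filtration serves for both lattices. Taking associated graded lattices gives $GS_W\in GL(W\otimes\mathcal O)$, and (8) finishes the proof.

In the integer case, note that $\Lambda$ is graded by weight and stable under the divided powers, because $W\otimes\mathcal O$ is stable under their quantum coproducts. Let $\lambda$ be a maximal weight of $\Lambda$. Then $\Lambda$ contains $\Lambda^{\min}_\lambda\otimes\Lambda[\lambda]$, and its projection to the $\lambda$-isotypic component lies in $\Lambda^{\max}_\lambda\otimes\Lambda[\lambda]$. These two lattices coincide, so that component splits off. By induction $\Lambda$ is the direct sum of its isotypic components. It therefore equals its associated graded lattice $W\otimes\mathcal O$. The same holds for $\Lambda'$, and we conclude as before. ∎

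## 5. The generic vertex superalgebra

Let the levels vary with $u$ by setting $t=-u$ and $t'=u+N$. Put
$$\mathcal A_\lambda=V_{\lambda,k}\otimes V_{\lambda^*,k'},\qquad\mathcal A=\bigoplus_{\lambda\in\Gamma^+}\mathcal A_\lambda.$$
Call the elements of the top spaces $V_\lambda\otimes V_\lambda^*$ *top vectors*.

Assume first that $u\notin\mathbb Q$. We use the following standard facts [EFK, Ch. 3; Z1, §2]. The Weyl modules are simple. Each $\mathfrak g$-map $f:V_\lambda\otimes V_\eta\to V_\xi$ extends uniquely to an intertwining operator $\mathcal Y_f$ of Weyl modules. The top matrix elements of products of these operators satisfy the KZ equations.

Write
$$C_{V_\lambda,V_\eta}=\sum_{\xi,j}g_{\xi j}^*f_{\xi j},$$
with $\mathfrak g$-maps $f_{\xi j}:V_\lambda\otimes V_\eta\to V_\xi$ and $g_{\xi j}:V_\lambda^*\otimes V_\eta^*\to V_\xi^*$. Define
$$Y(a\otimes a',z)(b\otimes b')=\sum_{\xi,j}\mathcal Y_{f_{\xi j}}(a,z)b\otimes\mathcal Y_{g_{\xi j}}(a',z)b'.$$
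The exponents of $z$ lie in $N(c_\xi-c_\lambda-c_\eta)+\mathbb Z=N(\lambda,\eta)+\mathbb Z=\mathbb Z$. For $N=0$ we have $C=1$, and this is Zhu's definition.

Let $\phi_a=w_a\otimes w_a^*$ be top vectors, and put $w=\bigotimes w_a\in W$ and $w^*=\bigotimes w_a^*\in W^*$. For $\ell\in V_\xi^*$ and $v\in V_\xi$, view $\ell\otimes v$ as a functional on $\mathcal A$ supported on the top of $\mathcal A_\xi$. Let $[v\otimes\ell]\in\operatorname{End}W$ act as the rank-one operator $v\otimes\ell$ on each copy of $V_\xi$, and as zero on the other isotypic components. Then
$$\langle\ell\otimes v,\;Y(\phi_1,z_1)\cdots Y(\phi_m,z_m)\mathbf 1\rangle=\langle w^*,\,[v\otimes\ell]\,G(z)w\rangle,\tag{11}$$
where the right side is expanded in $|z_1|>\dots>|z_m|$.

To prove (11), consider a chain of level $k$ intertwiners whose top maps compose to $f:W\to V_\xi$. Its top matrix element is $fZ_u^{-1}$, since the two satisfy the same KZ equation with the same leading term. The transpose of the corresponding matrix element at level $k'$ is $Z_{u'}g^*$. By (9), the sum of $g^*f$ over all chains is $C_{W_1,\dots,W_m}$. This gives (11).

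**Proposition 5.1.** *$\mathcal A$ is a vertex superalgebra and a conformal extension of $V^k\otimes V^{k'}$.*

*Proof.* We follow [Z1, §2]. The operator $C$ is the identity when one of its two factors is trivial. So the vacuum, translation and Virasoro axioms follow from the properties of intertwining operators.

Apply (11) with $m=3$ and $z_3=0$. By Theorem C(1), for some $n$ depending only on $N,\lambda_1,\lambda_2$, the supercommutator $z_{12}^n[Y(\phi_1,z_1),Y(\phi_2,z_2)]$ has zero matrix elements between top vectors and top covectors. For either copy of $\hat{\mathfrak g}$ and any top vector $\phi$,
$$[x(n),Y(\phi,z)]=z^nY(x\phi,z).\tag{12}$$
The Weyl modules and their contragredients are generated by their tops. So (12) extends the vanishing to all matrix elements.

Thus the top fields and the currents are mutually local. Every other field is a normally ordered product of these fields and their derivatives, and Dong's lemma applies. ∎

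In PBW bases, the coefficients of $\mathcal Y_f$ are rational in the level. Indeed, they are computed from $f$ using the commutation relations and the inverse Shapovalov matrices. So the structure constants of $\mathcal A$ are meromorphic in $u$, and we may regard $\mathcal A$ as a vertex superalgebra over $\mathbb K$ at any point $u_0$.

## 6. Proof of Theorem A

Let $t_0,t_0'$ satisfy (a), (b) or (c). Then $u_0=-t_0$ is good. We work over $\mathcal O\subset\mathbb K$ at this point. Note that $k,k'\in\mathcal O$.

Let $B\subset\mathcal A$ be the vertex subalgebra over $\mathcal O$ generated by the currents and by the complex top spaces $V_\lambda\otimes V_\lambda^*$. It contains both Sugawara vectors and is graded by the total $L_0$. Define
$$A=B/\varpi B.$$

### 6.1. An integral pairing

Let $\mathbf 1^*$ denote the vacuum coefficient, and put
$$\langle\!\langle a,b\rangle\!\rangle=\mathbf 1^*\big(Y(e^{L_1}e^{\pi\mathrm iL_0}a,1)\,e^{-L_1}b\big).$$
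This is the usual invariant pairing [FHL]. For both current algebras it satisfies
$$\langle\!\langle x(n)a,b\rangle\!\rangle=-\langle\!\langle a,x(-n)b\rangle\!\rangle,$$
which is the Ward identity for the function $((1-z)/z)^n$.

It pairs $\mathcal A_\lambda$ only with $\mathcal A_{\lambda^*}$. By (11) with $m=2$ and Theorem C(2), it is there a *unit* multiple of the product of the two Shapovalov pairings.

Let $\mathsf W_\lambda$ and $\mathsf W'_\lambda$ be the PBW $\mathcal O$-lattices in the two factors of $\mathcal A_\lambda$. Let $\mathsf C_\lambda\supset\mathsf W_\lambda$ and $\mathsf C'_\lambda\supset\mathsf W'_\lambda$ be the Shapovalov duals of $\mathsf W_{\lambda^*}$ and $\mathsf W'_{\lambda^*}$. Modulo $\varpi$, the lattices $\mathsf W$ give Weyl modules and the lattices $\mathsf C$ give contragredient Weyl modules.

Using (12), move negative current modes to the left and nonnegative ones to the right. Together with (11) and Theorem C(2), this shows that $\mathbf 1^*(B)\subset\mathcal O$. Hence the pairing is $\mathcal O$-valued on $B$. Put $B^\vee=\{a\in\mathcal A:\langle\!\langle a,B\rangle\!\rangle\subset\mathcal O\}$. Then
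$$\bigoplus_\lambda\mathsf W_\lambda\otimes\mathsf W'_\lambda\ \subset\ B\ \subset\ B^\vee\ \subset\ \bigoplus_\lambda\mathsf C_\lambda\otimes\mathsf C'_\lambda.\tag{13}$$

### 6.2. A lower bound for $B$

Let $\pi_\lambda$ be the projection of $\mathcal A$ onto the part of $\mathcal A_\lambda$ of depth zero in the first factor. Define $\pi'_\lambda$ in the same way using the second factor.

**Lemma 6.1.** *We have $\pi_\lambda(B)=V_\lambda\otimes\mathsf C'_\lambda$ and $\pi'_\lambda(B)=\mathsf C_\lambda\otimes V_\lambda^*$.*

*Proof.* The image $\pi_\lambda(B)$ is stable under the first copy of $\mathfrak g$. By (13) it is therefore $V_\lambda\otimes X$ for a graded $\mathcal O$-submodule $X\subset\mathsf C'_\lambda$.

Suppose $X\neq\mathsf C'_\lambda$. By Nakayama's lemma, $X$ is annihilated modulo $\varpi$ by a nonzero element $y=\sum_jy_jv_j$ of the specialized level $k'$ Weyl module with top $V_\lambda$. Here the $v_j$ form a basis of $V_\lambda$, and $y_j\in U(\hat{\mathfrak g}_-)$.

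Let $\operatorname{ev}_z$ be the representation of $\hat{\mathfrak g}_-$ on $W$ given by $x(-n)\mapsto\sum_az_a^nx^{(a)}$. By (11) and (12),
$$\langle\ell\otimes y,\;Y(\phi_1,z_1)\cdots Y(\phi_m,z_m)\mathbf 1\rangle=\sum_j\langle w^*,\operatorname{ev}_z(y_j)\,[v_j\otimes\ell]\,G(z)w\rangle.$$
This vanishes at $u_0$ for all $w,w^*,\ell$. By Theorem C(2), $G$ is invertible at $u_0$. Therefore
$$\sum_j\operatorname{ev}_z(y_j)\,\iota(v_j)=0$$
for every $W$ and every $\mathfrak g$-map $\iota:V_\lambda\to W$. This is a polynomial identity in $z$.

Take $W=V_\lambda\otimes\mathfrak g^{\otimes n}\otimes\mathfrak g^{\otimes n}$. Let $\iota(v)$ be $v$ tensored with the invariant element representing the identity of $\mathfrak g^{\otimes n}$. Set the first $n+1$ variables equal to zero. We find that each $y_j$ acts as zero on every tensor product of adjoint evaluation modules.

The common annihilator of these modules is a coideal of $U(\hat{\mathfrak g}_-)$ that meets $\hat{\mathfrak g}_-$ trivially. A nonzero coideal of an enveloping algebra contains a nonzero primitive element, so this annihilator is zero. Hence $y=0$, a contradiction.

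The second assertion follows in the same way from the transpose of (11). ∎

### 6.3. Self-duality and the filtrations

In case (a), $\mathsf W=\mathsf C$ and $\mathsf W'=\mathsf C'$, so all inclusions in (13) are equalities. Assume now (b) or (c), so that $t_0>0$.

Let $\mathcal A[h,h']$ be the sum of the subspaces of the $\mathcal A_\lambda$ of depths $(d,d')$ with
$$t_0c_\lambda+d=h,\qquad t'_0c_\lambda+d'=h'.$$
These spaces are finite-dimensional because $t_0>0$, and they are mutually orthogonal. Both $B$ and $B^\vee$ are stable under $L_0^{(1)}$ and $L_0^{(2)}$. By the Chinese remainder theorem, each is the direct sum of its intersections with the spaces $\mathcal A[h,h']$. By (13), these intersections are lattices of full rank. In particular $B$ is free over $\mathcal O$, and $A$ has the required joint generalized eigenspaces.

Let $\mathcal A_{\le c}$ and $\mathcal A_{\ge c}$ be the sums of the $\mathcal A_\lambda$ with $c_\lambda\le c$ and $c_\lambda\ge c$. Write $\operatorname{gr}_{\le}$ and $\operatorname{gr}_{\ge}$ for the associated graded lattices, regarded as subsets of $\mathcal A$. Put
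$$B_1=\bigoplus_\lambda\mathsf W_\lambda\otimes\mathsf C'_\lambda,\qquad B_2=\bigoplus_\lambda\mathsf C_\lambda\otimes\mathsf W'_\lambda.$$
These two lattices are dual to each other.

**Claim:** $\operatorname{gr}_{\le}B\supset B_1$.

Given $e\in V_\lambda\otimes\mathsf C'_\lambda$, Lemma 6.1 provides $b\in B$ with $\pi_\lambda b=e$. After projecting, we may assume that $b$ has $h=t_0c_\lambda$ and is $\lambda$-isotypic for the first copy of $\mathfrak g$. A component of $b$ in $\mathcal A_\eta$ of first depth $d$ then satisfies
$$t_0c_\eta+d=t_0c_\lambda.$$
So $c_\eta\le c_\lambda$. Equality forces $d=0$ and hence $\eta=\lambda$. Thus $e$ is the leading term of $b$. Applying the first copy of $\hat{\mathfrak g}_-$ proves the claim.

The same argument with $\pi'_\lambda$ gives
$$\operatorname{gr}_{\ge}B\supset B_2\ \text{ if }t_0'<0,\qquad\operatorname{gr}_{\le}B\supset B_2\ \text{ if }t'_0>0.$$

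The pairing of an element of $\mathcal A_{\le c}$ with an element of $\mathcal A_{\ge c}$ depends only on their components with $c_\lambda=c$. So $\operatorname{gr}_{\le}B^\vee$ pairs integrally with $\operatorname{gr}_{\ge}B$, and $\operatorname{gr}_{\ge}B^\vee$ pairs integrally with $\operatorname{gr}_{\le}B$.

*Case (b).* We obtain
$$B_1\subset\operatorname{gr}_{\le}B\subset\operatorname{gr}_{\le}B^\vee\subset B_2^\vee=B_1.$$
Therefore $B=B^\vee$ and $\operatorname{gr}_{\le}B=B_1$. Likewise $\operatorname{gr}_{\ge}B=B_2$. The graded pieces are free over $\mathcal O$, so reduction modulo $\varpi$ gives the two filtrations of Theorem A. In the second we reindex by $\lambda\mapsto\lambda^*$.

By Gorelik and Kac [GK, Theorem 0.2.1], at a noncritical level,
$$V^k\text{ is not simple}\iff t\in\mathbb Q_{>0}\setminus\mathbb Z.\tag{14}$$
Thus $V^{k'}$ is simple, and the first step of the increasing filtration is an embedded copy of $V^k\otimes V^{k'}$.

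*Case (c).* Here $\operatorname{gr}_{\le}B\supset B_1+B_2$, and so $\operatorname{gr}_{\ge}B^\vee\subset B_1\cap B_2$. Passing to an associated graded lattice does not change the top exterior power. On each $\mathcal A[h,h']$ we therefore have
$$\det(B_1+B_2)\subset\det B\subset\det B^\vee\subset\det(B_1\cap B_2).$$
Hence $B_1=B_2$. Restricting to depth zero in either factor gives $\mathsf W=\mathsf C$ and $\mathsf W'=\mathsf C'$. So again all inclusions in (13) are equalities.

In all three cases, $A$ is a regular extension with the stated module structure, and $B=B^\vee$.

### 6.4. Simplicity

Since $B=B^\vee$, the pairing induced on $A$ is nondegenerate. A nonzero ideal $I\subset A$ therefore contains an element with nonzero vacuum coefficient.

The ideal is stable under $L_0^{(1)}$ and $L_0^{(2)}$, so it meets their joint generalized kernel nontrivially. This kernel is $\mathbb C\mathbf 1$, because $t_0c_\lambda+d=0$ forces $\lambda=0$ and $d=0$, and then $d'=0$. Hence $I=A$.

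### 6.5. Nonexistence

Let $t,t'\in\mathbb Q_{>0}\setminus\mathbb Z$, and let $A$ be any regular extension. Since $t'>0$, comparison of eigenspace dimensions with $\mathbb V$ shows that the generalized kernel of $L_0^{(2)}$ in $A$ is exactly $V^k$. By (14), $V^k$ has a nonzero proper ideal $I$.

The ideal of $A$ generated by $I$ is spanned by the elements $a_{(n)}b$ with $a\in A$ and $b\in I$. By skew-symmetry it is also spanned by the elements $b_{(n)}a$. The operators $b_{(n)}$ commute with $L_0^{(2)}$. So the intersection of this ideal with $V^k$ is spanned by the $b_{(n)}a$ with $a\in V^k$, and it equals $I$. The ideal is therefore nonzero and proper, and $A$ is not simple.

Finally, if $N\ge0$, then $t$ and $t'$ cannot both be negative. So this case and cases (a), (b), (c) exhaust all pairs of noncritical levels. This completes the proof of Theorem A. ∎
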